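\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\bu}{\bm u}\newcommand{\bv}{\bm v}\newcommand{\bw}{\bm w}
\newcommand{\bz}{\bm z}\newcommand{\bn}{\bm n}\newcommand{\brho}{\bm\rho}
\newcommand{\ep}{\bm\epsilon}\newcommand{\bU}{\bm U}\newcommand{\bV}{\bm V}
\newcommand{\A}{\mathcal A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Contrast-robust stability of Biot's model]{Contrast-robust stability of the classical three-field formulation of Biot's consolidation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the displacement--flux--pressure formulation of Biot's model with variable coefficients and mixed boundary conditions. We show that no weighted $L^2$ pressure norm is robust with respect to jumps of the shear modulus. For arbitrary measurable coefficients we determine, up to an absolute factor, the best condition number, uniform in permeability and storage, that such a norm can achieve after a correction of given rank. One correction per subdomain gives stability independent of all coefficients, of their jumps and of the number of subdomains. On generic polyhedral partitions a robust norm is obtained in closed form. The results carry over to a mass-conserving discretization, for which contrast-independent error estimates are derived.
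\end{abstract}

\maketitle

\section{Introduction: Biot's model in heterogeneous media}

Porous materials are seldom homogeneous. Reservoirs contain layers and lenses, and tissue contains lesions, whose stiffness and permeability may differ from those of their surroundings by orders of magnitude. In a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d=2,3$, Biot's model \cite{Biot} for the displacement $\bu$, flux $\bv$ and pressure $p$ reads
\[
-\div\big(2\mu\ep(\bu)+(\lambda\div\bu-\alpha p)\bm I\big)=\bm f,\qquad
\bv=-K\nabla p,\qquad
\alpha\div\dot\bu+c\dot p+\div\bv=g .
\]
Here $\ep(\bu)$ is the symmetric gradient, $\mu$ and $\lambda$ are the Lam\'e coefficients, $\alpha$ is the Biot--Willis coefficient, $c$ the storage coefficient and $K$ the symmetric conductivity tensor. All five are bounded measurable functions of position. We assume that $\lambda,c\ge0$, and that $\mu$, $\alpha$ and the eigenvalues of $K$ are bounded away from zero. None of these bounds will enter the stability constants.

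The boundary $\Gamma$ is split in two independent ways. The displacement vanishes on a part $\Gamma_{u,D}$ of positive measure, and the total traction vanishes on the relatively open, possibly empty, remainder $\Gamma_{u,N}$. The pressure vanishes on $\Gamma_{p,D}$ and the normal flux on the remainder $\Gamma_{p,N}$. Accordingly,
\[
\bU=\{\bu\in H^1(\Omega)^d:\bu|_{\Gamma_{u,D}}=\bm 0\},\qquad
\bV=\{\bv\in H(\div;\Omega):\bv\cdot\bn|_{\Gamma_{p,N}}=0\},
\]
and $P=L^2(\Omega)$ unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

We take one backward Euler step of length $\tau$, multiply the flux by $\tau$, set $R=\tau K$, and absorb the previous step into $g$. The resulting problem is to find $x=(\bu,\bv,p)\in X=\bU\times\bV\times P$ such that
\begin{equation}\label{weak}
\A(x,y)=(\bm f,\bw)-(g,q)\qquad\text{for all }y=(\bw,\bz,q)\in X,
\end{equation}
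where
\begin{gather*}
\A(x,y)=a(\bu,\bw)+r(\bv,\bz)-(\alpha\div\bw+\div\bz,p)-(\alpha\div\bu+\div\bv,q)-(cp,q),\\
a(\bu,\bw)=(2\mu\ep(\bu),\ep(\bw))+(\lambda\div\bu,\div\bw),\qquad r(\bv,\bz)=(R^{-1}\bv,\bz).
\end{gather*}
A \emph{product norm} has the form $\|x\|_X^2=\|\bu\|_{\bU}^2+\|\bv\|_{\bV}^2+\|p\|_P^2$, with Hilbert norms equivalent to the standard ones. We denote by $\kappa$ the ratio of the continuity constant of $\A$ to its inf-sup constant in this norm. It is the condition number obtained with the corresponding block-diagonal preconditioner \cite{MW}.

Hong and Kraus \cite{HK} proved that $\kappa$ is bounded independently of the parameters if these are constant, $\lambda\ge2\mu$ and $\Gamma_{u,D}=\Gamma_{p,N}=\Gamma$. Their pressure norm is a multiple of the $L^2$ norm, and their bound depends on $\Omega$. The result has been extended to several fluid networks \cite{HKLP1} and placed in an abstract framework \cite{HKLP2}, and the Darcy inf-sup condition has been shown to be dispensable \cite{MRT}. Robust preconditioners for related formulations are given in \cite{LMW,BKMR,WZ}. To our knowledge, none of these analyses gives bounds for \eqref{weak} that are uniform in jumps of the shear modulus. For heterogeneous media there are convergence results for the fixed-stress splitting \cite{Both}, whose weight we shall use, and domain decomposition methods for a total-pressure formulation \cite{CPZ}.

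For the Stokes problem, Olshanskii and Reusken \cite{OR} proved that the viscosity-weighted $L^2$ norm is robust when there are two subdomains. For more complicated viscosities its performance has been observed to deteriorate \cite{RSG}. Modified pressure norms that compensate for a degenerate geometry at constant viscosity are studied in \cite{SKKM,XXG} and the references therein.

One would like the theorem of \cite{HK} to hold for all coefficient fields, with a suitable weight in the pressure norm. We show that this is false, and we determine what is true instead.
\begin{itemize}
\item[(i)] For any measurable $\mu,\lambda,\alpha$, consider weighted $L^2$ pressure norms with a correction of rank $n\ge0$. The best condition number they achieve uniformly in $c$ and $K$ lies between $1/\beta_n$ and $48/\beta_n$. The number $\beta_n$ is defined in \eqref{beta} and depends only on the elasticity problem (Corollary~\ref{cor:opt}).
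\item[(ii)] Let $\mu$ be comparable to a constant on each subdomain of a partition, with arbitrary jumps between subdomains. Then one correction per subdomain bounds $\kappa$ in terms of the shapes of the individual subdomains (Theorem~\ref{thm:main}). The other four coefficients and the boundary conditions are arbitrary.
\item[(iii)] On generic polyhedral partitions a robust norm can be read off from the sublevel sets of $\mu$, without solving any differential equation (Theorem~\ref{thm:closed}).
\end{itemize}

Section~\ref{sec:non} contains the lower bounds, and Section~\ref{sec:stab} the new norms and the stability theorems. Section~\ref{sec:disc} treats a conservative discretization, and Section~\ref{sec:err} its error. Conclusions are drawn in Section~\ref{sec:con}.

Throughout, $C$ and the constants hidden in $\eqsim$ are independent of $\mu,\lambda,\alpha,c,K,\tau$ and of the mesh size.

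\section{Non-uniform stability in weighted $L^2$ norms}\label{sec:non}

We need two classical facts, see, e.g., \cite{GR,BS}.

\begin{lemma}\label{lem:class}
Let $D$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(a)] There are a number $\beta(D)\in(0,1]$, depending only on the shape of $D$, and a linear map $\mathcal B_D:L^2_0(D)\to H^1_0(D)^d$ such that $\div\mathcal B_Df=f$ and $\|\nabla\mathcal B_Df\|_D\le\beta(D)^{-1}\|f\|_D$.
\item[(b)] For each $\bw\in H^1(D)^d$ there is a rigid motion $\brho$ with $\|\bw-\brho\|_{H^1(D)}+\|\bw-\brho\|_{\partial D}\le C(D)\|\ep(\bw)\|_D$.
\end{itemize}
\end{lemma}

Let $m=(\lambda+2\mu/d)^{-1}$ be the drained compressibility. For $\pi\in L^2(\Omega)$ set
\[
\|\pi\|_m^2=(m\pi,\pi),\qquad |\pi|_a=\sup_{\bw\in\bU}\frac{(\pi,\div\bw)}{a(\bw,\bw)^{1/2}} .
\]
Then $|\cdot|_a$ is a Hilbert seminorm. Since $|\ep(\bw)|^2\ge(\div\bw)^2/d$, we have
\begin{equation}\label{upper}
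|\pi|_a\le\|\pi\|_m .
\end{equation}
For a closed subspace $Z\subset L^2(\Omega)$, let $\Pi_Z$ be the projection onto $Z$ that is orthogonal for $\|\cdot\|_m$. Define
\begin{equation}\label{beta}
\beta_Z=\max\{\beta\in[0,1]:\ \beta\|\pi-\Pi_Z\pi\|_m\le|\pi|_a\text{ for all }\pi\},\qquad
\beta_n=\sup_{\dim Z\le n}\beta_Z .
\end{equation}

We say that a product norm has \emph{rank $n$} if
\[
\|p\|_P^2=(\gamma p,p)+k(p,p),
\]
where $\gamma\in L^\infty(\Omega)$ and $k$ is a bounded symmetric form of rank at most $n$. No restriction is placed on the norms of $\bU$ and $\bV$. The pressure norm of \cite{HK} is of this form with $n=0$. Let $\kappa_n$ be the infimum of $\kappa$ over all norms of rank $n$.

\begin{theorem}\label{thm:lower}
Fix $\mu,\lambda,\alpha$ and $n\ge0$, and let $c=\delta$, $R=\delta\bm I$. Then
\[
\liminf_{\delta\to0}\kappa_n\ge\frac{2}{\sqrt d\,\beta_n}.
\]
\end{theorem}

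\begin{proof}
Fix $\delta$ and a norm of rank $n$ with $\kappa<\infty$. Scale it so that the continuity constant is $1$. Given $x\in X$, let $y=(\bw,\bz,q)$ solve $\A(y,\cdot)=(x,\cdot)_X$. Testing with $(\bw,\bz,-q)$ and with $x$ gives
\begin{equation}\label{dual}
\|y\|_X\le\kappa\|x\|_X,\quad a(\bw,\bw)+r(\bz,\bz)+(cq,q)\le\kappa\|x\|_X^2,\quad\|x\|_X^2=\A(y,x).
\end{equation}

\underline{Step 1: an upper bound for the pressure norm.}
Take $x=(\bm0,\bm0,p)$ with $p\in C_c^\infty(\Omega)$. Then $\|p\|_P^2=-(\alpha p,\div\bw)+(\nabla p,\bz)-(cq,p)$. By \eqref{dual} and the Cauchy--Schwarz inequality,
\begin{equation}\label{low1}
\|p\|_P^2\le\kappa\big(|\alpha p|_a^2+\delta\|p\|_{H^1}^2\big).
\end{equation}

\underline{Step 2: a lower bound for the weight.}
For $\phi\in C_c^\infty(\Omega)$ and $\psi\in L^2(\Omega)$ put
\[
\bu_j=j^{-1}\phi\sin(jx_1)\bm e_1,\qquad g_j=\alpha\div\bu_j,\qquad
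\bv_j=-\mathcal B_\Omega(g_j-\bar g_j),\qquad q_j=\psi\cos(jx_1),
\]
where $\bar g_j$ is the mean value of $g_j$. Both $g_j$ and $q_j$ tend weakly to zero in $L^2$. Hence $\bar g_j\to0$ and $k(q_j,q_j)\to0$, and $\|\bv_j\|\to0$ by compactness of the embedding $H_0^1\subset L^2$. Moreover,
\[
a(\bu_j,\bu_j)\to\tfrac12((2\mu+\lambda)\phi,\phi),\qquad
(g_j,q_j)\to\tfrac12(\alpha\phi,\psi),\qquad
\|q_j\|_P^2\to\tfrac12(\gamma\psi,\psi).
\]
For $x=(\bu_j,\bv_j,0)$ we have $\A(y,x)=a(\bw,\bu_j)+r(\bz,\bv_j)-(\bar g_j,q)$. Thus \eqref{dual} yields
\[
\|(\bu_j,\bv_j,0)\|_X\le\big(\kappa\,a(\bu_j,\bu_j)\big)^{1/2}+o(1).
\]
The triple $(\bu_j,-\bv_j,0)$ has the same norm. Pairing it with $(\bm0,\bm0,q_j)$ and using continuity, we get
\[
|(2g_j-\bar g_j,q_j)|\le\|(\bu_j,\bv_j,0)\|_X\|q_j\|_P .
\]
In the limit, $4(\alpha\phi,\psi)^2\le\kappa((2\mu+\lambda)\phi,\phi)(\gamma\psi,\psi)$. By density we may take $\phi=\alpha\psi/(2\mu+\lambda)$. As $2\mu+\lambda\le d/m$, it follows that
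\begin{equation}\label{low2}
\kappa\,(\gamma\psi,\psi)\ge\tfrac4d\|\alpha\psi\|_m^2 .
\end{equation}

\underline{Step 3: comparison.}
Let $b>b'>\beta_n$. There is an $(n+1)$-dimensional space on which $|\cdot|_a\le b'\|\cdot\|_m$. For $b'\ge1$ this follows from \eqref{upper}. For $b'<1$, represent $|\cdot|_a^2$ by a self-adjoint operator in $(L^2,\|\cdot\|_m)$ and let $Z$ be its spectral subspace for $[0,b'^2)$. Then $\beta_Z\ge b'$, so $\dim Z>n$, and any $(n+1)$-dimensional subspace of $Z$ will do.

By density there is an $(n+1)$-dimensional space $W\subset C_c^\infty(\Omega)$, independent of $\delta$ and of the norm, on which $|\alpha p|_a\le b\|\alpha p\|_m$. It contains some $p\ne0$ with $k(p,p)=0$. For this $p$, \eqref{low1} and \eqref{low2} give $4/d\le\kappa^2(b^2+C_W\delta)$, where $C_W$ does not depend on $\delta$ or the norm. Now let $\delta\to0$ and $b\to\beta_n$.
\end{proof}

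\begin{corollary}\label{cor:balls}
Let $B_1,\dots,B_N$, $N\le\infty$, be balls whose concentric doubles $2B_i$ are disjoint and lie in $\Omega$. Let $\mu=1$ on the balls, $\mu=\theta\ge1$ elsewhere, and $\lambda=2\mu$. Then $\beta_n\le C\theta^{-1/2}$ for all $n<N$, with $C$ depending only on $d$.
\end{corollary}

\begin{proof}
Rigid motions have zero flux through $\partial B_i$. Lemma~\ref{lem:class}(b) on the shell $2B_i\setminus \overline{B_i}$ and scaling therefore give
\[
\Big|\int_{B_i}\div\bw\Big|\le C|B_i|^{1/2}\|\ep(\bw)\|_{2B_i\setminus B_i}.
\]
Hence $|\pi|_a\le C\theta^{-1/2}\|\pi\|_m$ on the span of the indicator functions of the balls. If $\dim Z<N$, this span contains a nonzero $\pi$ with $\Pi_Z\pi=0$.
\end{proof}

A single soft inclusion thus rules out every weighted $L^2$ pressure norm, and $N$ inclusions require a correction of rank at least $N$.

\section{Contrast-robust stability of the model}\label{sec:stab}

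\subsection{Parameter-dependent norms}
In this section $P$ may be any closed subspace of $L^2(\Omega)$ that contains $\div\bV$. Let $|\cdot|_*$ be a Hilbert seminorm and $t\ge1$ a number such that
\begin{equation}\label{equiv}
|\pi|_a\le|\pi|_*\le t\,|\pi|_a\qquad\text{for all }\pi\in\alpha P.
\end{equation}
With $\|g\|_{P^*}=\sup_{q\in P}(g,q)/\|q\|_P$, we define
\begin{equation}\label{norms}
\begin{aligned}
\|\bu\|_{\bU}^2&=t\,a(\bu,\bu),\\
\|\bv\|_{\bV}^2&=t\,r(\bv,\bv)+\|\div\bv\|_{P^*}^2,\\
\|p\|_P^2&=(cp,p)+t^{-1}|\alpha p|_*^2+e(p,p).
\end{aligned}
\end{equation}
The last term is optional, and $e=0$ unless stated otherwise. In general $e$ may be any symmetric form $e(p,q)=(\div\mathcal Lp,q)$, where $\mathcal L:P\to\bV$ is bounded and linear and $r(\mathcal Lp,\mathcal Lp)\le e(p,p)$. We require that $\|\cdot\|_P$ be equivalent to the $L^2$ norm on $P$, with constants that play no role.

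\begin{remark}\label{rem:deg}
This requirement can always be met. By Lemma~\ref{lem:class}(a), $|\cdot|_a$ controls the $L^2$ norm modulo constants, so it suffices that $\|\cdot\|_P$ does not vanish on $1/\alpha$. This is automatic unless $\Gamma_{u,N}=\emptyset$ and $c\equiv0$. In that case, suppose first that some $\bz_0\in\bV$ satisfies $(\div\bz_0,1/\alpha)\ne0$. Normalize it by $r(\bz_0,\bz_0)=1$ and take $\mathcal Lp=(p,\div\bz_0)\bz_0$. If there is no such $\bz_0$, then $\alpha$ is constant, $\div\bV\subset L^2_0(\Omega)$, and constant pressures lie in the kernel of $\A$. We then take $P=L_0^2(\Omega)$.
\end{remark}

The next lemma reduces the stability analysis to \eqref{equiv}. The form of the flux norm follows \cite{HK,HKLP2}, and for $t=1$ the lemma is close to the Schur complement bounds of \cite{SZ}. Scaling by $t$ is a device familiar from least squares \cite{Bj}; here it is what makes the bound match Theorem~\ref{thm:lower}.

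\begin{lemma}\label{lem:abs}
In the norms \eqref{norms}, the continuity constant of $\A$ is at most $2$ and its inf-sup constant is at least $2/(15t)$. In particular, $\kappa\le15t$.
\end{lemma}

\begin{proof}
By \eqref{equiv},
\begin{equation}\label{H1}
(cq,q)+t^{-1}|\alpha q|_a^2\le\|q\|_P^2 .
\end{equation}
We have $2|(\alpha\div\bu,p)|\le t\,a(\bu,\bu)+t^{-1}|\alpha p|_a^2$ and $2|(\div\bv,p)|\le\|\div\bv\|_{P^*}^2+\|p\|_P^2$. Together with \eqref{H1}, these give $|\A(x,x)|\le2\|x\|_X^2$. Continuity follows by symmetry.

Now fix $x=(\bu,\bv,p)$ and put
\[
F=\sup_{y}\frac{\A(x,y)}{\|y\|_X},\qquad \mathcal E=a(\bu,\bu)+r(\bv,\bv)+(cp,p).
\]
Testing with $(\bu,\bv,-p)$ gives $\mathcal E\le F\|x\|_X$. Testing with $(\bm0,\bm0,q)$ and using \eqref{H1} gives
\begin{equation}\label{divv}
\|\div\bv\|_{P^*}\le\sqrt{t\mathcal E}+F .
\end{equation}

It remains to bound $p$. Let $S$ be the symmetric form with $S(q,q)=(cq,q)+|\alpha q|_a^2+e(q,q)$. By \eqref{equiv}, $S(q,q)\ge t^{-1}\|q\|_P^2$. Hence there is $\xi\in P$ with $S(\xi,\cdot)=(p,\cdot)_P$, and $S(\xi,\xi)\le t\|p\|_P^2$. Define $\bw\in\bU$ by $a(\bw,\cdot)=(\alpha\xi,\div\,\cdot)$, and let $\bz=\mathcal L\xi$. Then
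\begin{gather}
(\alpha\div\bw+\div\bz+c\xi,q)=(p,q)_P\quad\text{for all }q\in P,\label{lift}\\
a(\bw,\bw)+r(\bz,\bz)+(c\xi,\xi)\le t\|p\|_P^2 .\notag
\end{gather}
With \eqref{H1}, these imply $\|\div\bz\|_{P^*}\le(1+t)\|p\|_P$, and so $\|(\bw,\bz,0)\|_X\le\sqrt5\,t\|p\|_P$. Taking $q=p$ in \eqref{lift}, we find
\begin{align*}
\|p\|_P^2&=a(\bu,\bw)+r(\bv,\bz)+(c\xi,p)-\A(x,(\bw,\bz,0))\\
&\le\big(\sqrt{t\mathcal E}+\sqrt5\,tF\big)\|p\|_P .
\end{align*}
Combining this with \eqref{divv} and the triangle inequality in $\mathbb R^3$, we obtain
\[
\|x\|_X\le\sqrt{3t\mathcal E}+\sqrt6\,tF\le\sqrt{3tF\|x\|_X}+\sqrt6\,tF .
\]
This quadratic inequality for $\|x\|_X^{1/2}$ implies $\|x\|_X\le\frac{15}2tF$.
\end{proof}

\subsection{The main result}
For a closed subspace $Z\subset L^2(\Omega)$ and $0<\beta\le\beta_Z$, we choose
\begin{equation}\label{twolevel}
|\pi|_*^2=2\big(\|\pi-\Pi_Z\pi\|_m^2+|\Pi_Z\pi|_a^2\big),\qquad t=\sqrt{10}/\beta .
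\end{equation}
The splitting into a coarse part and a locally controlled part goes back to \cite{BN}.

\begin{theorem}\label{thm:main}
For all coefficients and boundary conditions, the norms \eqref{norms}, \eqref{twolevel} satisfy
\begin{equation}\label{infsup}
|\A(x,y)|\le2\|x\|_X\|y\|_X,\qquad
\inf_{x\in X}\sup_{y\in X}\frac{\A(x,y)}{\|x\|_X\|y\|_X}\ge\frac\beta{24}.
\end{equation}
In particular, let $\Omega$ be partitioned, up to a null set, into finitely or countably many Lipschitz domains $\Omega_j$. Suppose that $\beta(\Omega_j)\ge\beta_*>0$, and that $\mu_j\le\mu\le\omega\mu_j$ on $\Omega_j$ for arbitrary numbers $\mu_j>0$. Let $Z$ consist of the $L^2$ functions that are constant on each $\Omega_j$. Then one may take $\beta=\beta_*/\sqrt{d\omega}$, so that
\[
\kappa\le48\sqrt{d\omega}/\beta_* .
\]
\end{theorem}

\begin{proof}
Write $\Pi=\Pi_Z$. By \eqref{upper},
\[
|\pi|_a\le\|\pi-\Pi\pi\|_m+|\Pi\pi|_a\le|\pi|_* .
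\]
Conversely, $\|\pi-\Pi\pi\|_m\le\beta^{-1}|\pi|_a$, and therefore $|\Pi\pi|_a\le(1+\beta^{-1})|\pi|_a\le2\beta^{-1}|\pi|_a$. Thus \eqref{equiv} holds, and Lemma~\ref{lem:abs} gives \eqref{infsup}.

For the second statement, let $f=m(\pi-\Pi\pi)$. This function has zero mean on every $\Omega_j$. The field $\bw=\sum_j\mathcal B_{\Omega_j}f\in H_0^1(\Omega)^d$ satisfies $\div\bw=f$ and
\[
a(\bw,\bw)\le\sum_j2\omega\mu_j\beta_*^{-2}\|f\|_{\Omega_j}^2+(\lambda f,f)
\le d\omega\beta_*^{-2}\|\pi-\Pi\pi\|_m^2 .
\]
Since $(\pi,\div\bw)=\|\pi-\Pi\pi\|_m^2$, we conclude that $\beta_Z\ge\beta_*/\sqrt{d\omega}$.
\end{proof}

Consequently \eqref{weak} has a unique solution, and
\[
\|x\|_X\le24\beta^{-1}\big(\|\bm f\|_{\bU^*}^2+\|g\|_{P^*}^2\big)^{1/2}.
\]
The bound on $\kappa$ is optimal in the following sense.

\begin{corollary}\label{cor:opt}
For all measurable $\mu,\lambda,\alpha$ as above and all $n\ge0$,
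\[
\frac{2}{\sqrt d\,\beta_n}\le\sup_{K,\ c\not\equiv0}\kappa_n\le\frac{48}{\beta_n}.
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. If $\dim Z\le n$, the norm given by \eqref{norms}, \eqref{twolevel} has rank $n$, with
\[
\gamma=c+2t^{-1}\alpha^2m,\qquad k(p,p)=2t^{-1}\big(|\Pi_Z\alpha p|_a^2-\|\Pi_Z\alpha p\|_m^2\big).
\]
The upper bound therefore follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1]{HK}. In the setting of that result, $2\mu=\alpha=1$, $\lambda\ge1$, $P=L_0^2(\Omega)$, and $R$ and $c$ are scalars. Let $Z$ be the constants, and let $\mathcal L=\varsigma R\,\mathcal B_\Omega$ with $\varsigma^{-1/2}$ the $L^2$ operator norm of $\mathcal B_\Omega$. Then $\|p\|_P^2\eqsim\max\{c,R,\lambda^{-1}\}\|p\|^2$, and \eqref{norms} is equivalent to the norm used there.
\end{remark}

\begin{remark}
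The Riesz maps of \eqref{norms} form a block-diagonal preconditioner. For $N$ subdomains its pressure block is a mass operator plus a term of rank at most $N$, which is assembled by $N$ elasticity solves. By Corollary~\ref{cor:balls}, the rank cannot be reduced below $N-1$ in general.

Piecewise constant moduli are not the only case covered. If $\mu$ is continuous outside a closed null set, consider the maximal dyadic cubes in $\Omega$ that avoid this set and on which $\sup\mu\le2\inf\mu$. They form a countable partition for which the bound on $\kappa$ depends only on $d$.
\end{remark}

\subsection{A robust norm in closed form}\label{sec:closed}
Let $\Omega$ be partitioned into Lipschitz polyhedra $\Omega_1,\dots,\Omega_N$, called \emph{cells}, with $\mu=\mu_j$ on $\Omega_j$. We suppose that one simplicial complex resolves the cells and $\Gamma_{u,D}$, and we call its $(d-2)$-simplices \emph{edges}. Two cells are \emph{adjacent} if they share a $(d-1)$-face. Bordering a part of $\Gamma$ is understood in the same way.

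The partition is \emph{generic} if the following two conditions hold.
\begin{itemize}
\item At most three cells meet at an interior edge.
\item At most two cells meet at a boundary edge, and only one if the edge separates $\Gamma_{u,D}$ from $\Gamma_{u,N}$.
\end{itemize}
Layers, nested inclusions and Voronoi tessellations in general position are of this kind.

A \emph{pocket} is a union $G$ of cells that is connected under adjacency, does not border $\Gamma_{u,N}$, and has positive \emph{depth}
\[
\ell_G=\min\{\mu_j:\Omega_j\not\subset G\text{ is adjacent to a cell of }G\}-\max_G\mu .
\]
A pocket is determined by any one of its stiffest cells, so there are at most $N$ pockets. If $\Gamma_{u,N}=\emptyset$, then $\Omega$ is a pocket of infinite depth. With the convention $\infty\cdot0=0$, define
\begin{equation}\label{M}
M(f)=((\lambda+\mu)f,f)+\sum_{G\text{ pocket}}\frac{\ell_G}{|G|}\Big(\int_Gf\Big)^2,\qquad
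|\pi|_M=\sup_{0<M(f)<\infty}\frac{(\pi,f)}{M(f)^{1/2}} .
\end{equation}

\begin{theorem}\label{thm:closed}
For a generic partition there is a constant $C_0$, depending only on the partition and on $\Gamma_{u,D}$, such that
\[
C_0^{-1}|\pi|_a\le|\pi|_M\le C_0|\pi|_a
\]
for all $\mu_j>0$, all $\lambda\ge0$ and all $\pi\in L^2(\Omega)$. Hence the norms \eqref{norms} with $|\cdot|_*=C_0|\cdot|_M$ and $t=C_0^2$ give $\kappa\le15C_0^2$ for all coefficients.
\end{theorem}

\begin{proof}
At a level $s>0$, call a cell \emph{soft} if $\mu_j<s$ and \emph{stiff} otherwise. The connected components of the soft cells and of the stiff cells are called \emph{clusters}. The soft clusters that do not border $\Gamma_{u,N}$ are pockets, and each pocket $G$ arises in this way for an interval of levels of length $\ell_G$.

Let $E_s$ be the $L^2$-orthogonal projection that is the identity on the stiff cells, takes the mean value on each pocket of level $s$, and is zero on the other soft clusters. The range of $E_s$ decreases as $s$ grows, and
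\begin{equation}\label{cake}
M(f)=(\lambda f,f)+\int_0^\infty\|E_sf\|^2\,ds .
\end{equation}
Only finitely many patterns of soft cells exist, so the constants below are independent of $s$ and of the $\mu_j$.

\underline{Step 1.} We claim that, for $\bw\in\bU$,
\begin{equation}\label{step1}
\|E_s\div\bw\|^2\le C\|\ep(\bw)\|^2_{\{\mu\ge s\}} .
\end{equation}
Lemma~\ref{lem:class}(b) provides a rigid motion $\brho_j$ on each stiff cell. A rigid motion that vanishes on a face vanishes identically, so the $L^2$ norm on a face is a norm on the rigid motions. Comparing traces, we see that $\brho_i-\brho_j$ is bounded by $C\|\ep(\bw)\|_{\Omega_i\cup\Omega_j}$ for adjacent stiff cells. Likewise $\brho_j$ is bounded by $C\|\ep(\bw)\|_{\Omega_j}$ if $\Omega_j$ borders $\Gamma_{u,D}$. Hence each stiff cluster $H$ has a rigid motion $\brho_H$ with
\[
\|\bw-\brho_H\|_{\partial H}\le C\|\ep(\bw)\|_H,
\]
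and we can take $\brho_H=\bm0$ if $H$ borders $\Gamma_{u,D}$.

Let $G$ be a pocket of level $s$, and let $\Sigma_H$ be the union of the faces common to $G$ and $H$, oriented by the outer normal of $G$. Then $\int_G\div\bw=\sum_H\int_{\Sigma_H}\bw\cdot\bn$.

Suppose that $H$ does not border $\Gamma_{u,D}$. We show that $\Sigma_H$ has no boundary. An edge of $\Sigma_H$ cannot lie on $\Gamma$, because two cells would meet there and the edge would separate $\Gamma_{u,D}$ from $\Gamma_{u,N}$. At an interior edge of $\Sigma_H$, the two or three cells that meet are pairwise adjacent. The soft ones therefore belong to $G$ and the stiff ones to $H$. So exactly two faces of $\Sigma_H$ meet at this edge, with coherent orientations.

A rigid motion is the curl of a polynomial, so Stokes' theorem gives $\int_{\Sigma_H}\brho_H\cdot\bn=0$. Thus for every $H$ we may replace $\bw$ by $\bw-\brho_H$ in the integral over $\Sigma_H$. This bounds $|\int_G\div\bw|$ by $C\|\ep(\bw)\|_{\{\mu\ge s\}}$, and \eqref{step1} follows. Integrating \eqref{step1} in $s$ and using \eqref{cake}, we obtain
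\[
M(\div\bw)\le Ca(\bw,\bw),\qquad\text{and so}\qquad|\pi|_a\le C|\pi|_M .
\]

\underline{Step 2.} We claim that if $E_sf=0$, then there is $\bw\in\bU$ that vanishes on the stiff cells and satisfies $\div\bw=f$ and $\|\nabla\bw\|\le C\|f\|$.

For each pair of adjacent cells, fix a smooth field with unit flux through a common face, supported in a small ball centred on that face. Fix a field of the same kind for each cell that borders $\Gamma_{u,N}$. The function $f$ vanishes on the stiff cells and has zero mean on the pockets. Proceeding along spanning trees of the soft clusters, we find a combination $\bw_0$ of the fixed fields with
\[
\int_{\Omega_j}\div\bw_0=\int_{\Omega_j}f\quad\text{for all }j .
\]
It vanishes on the stiff cells, and its coefficients are bounded by $C\|f\|$. Now take $\bw=\bw_0+\sum_j\mathcal B_{\Omega_j}(f-\div\bw_0)$.

\underline{Step 3.} Let $M(f)<\infty$. Then $E_sf=f$ for small $s$ and $E_sf=0$ for large $s$. So $f$ is the finite sum of the functions
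\[
f_i=(E_{2^{i-1}}-E_{2^i})f,\qquad i\in\mathbb Z .
\]
They satisfy $E_{2^i}f_i=0$ and $\|f_i\|\le\|E_{2^{i-1}}f\|$. Let $\bw_i$ be the field given by Step~2 for $f_i$ at level $2^i$, and let $\bw=\sum_i\bw_i$. Then $\div\bw=f$. At any point only the indices with $2^i>\mu$ contribute, so
\[
\mu|\ep(\bw)|^2\le\mu\Big(\sum_{2^i>\mu}2^{-i}\Big)\sum_i2^i|\ep(\bw_i)|^2\le2\sum_i2^i|\ep(\bw_i)|^2 .
\]
Since $\|E_sf\|$ is nonincreasing in $s$,
\[
(\mu\ep(\bw),\ep(\bw))\le C\sum_i2^i\|E_{2^{i-1}}f\|^2\le4C\int_0^\infty\|E_sf\|^2\,ds .
\]
Thus $a(\bw,\bw)\le CM(f)$, which gives $|\pi|_M\le C|\pi|_a$. The last assertion of the theorem follows from Lemma~\ref{lem:abs}.
\end{proof}

This tells us exactly when a weighted $L^2$ norm suffices.

\begin{corollary}
On a fixed generic partition,
\[
\sup_{K,\ c\not\equiv0}\kappa_0\eqsim1+\max_{G\text{ pocket}}\Big(\frac{\ell_G}{|G|}\int_Gm\Big)^{1/2},
\]
where the maximum is zero if there are no pockets.
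\end{corollary}

\begin{proof}
By Theorem~\ref{thm:closed} and duality, $\beta_0^{-2}\eqsim\sup_fM(f)/(m^{-1}f,f)$. We have $\lambda+\mu\eqsim m^{-1}$ and $\sup_f(\int_Gf)^2/(m^{-1}f,f)=\int_Gm$. As there are at most $N$ pockets, Corollary~\ref{cor:opt} gives the claim.
\end{proof}

\begin{remark}\label{rem:piston}
Theorem~\ref{thm:closed} can fail without genericity. Let $\Omega=(0,1)\times(0,2)$ and $\lambda=0$. Take $\mu=1$ on the lower square $G$, $\mu=\theta>1$ on the upper square $H$, and $\Gamma_{u,D}=\partial G\cap\Gamma$. Then $|\chi_G|_M^2\le1/(\theta-1)$. For any $\delta>0$, logarithmic cut-offs at $(0,1)$ and $(1,1)$ give a field $\bw=\psi\bm e_2\in\bU$ with $\int_G\div\bw\ge\frac12$ and $\|\nabla\psi\|_H^2\le\delta$. Hence $\theta|\chi_G|_a^2\to\infty$ as $\theta\to\infty$: the upper cell moves like a piston. Theorem~\ref{thm:main} still applies to such partitions, and to checkerboards.
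\end{remark}

\section{Uniformly stable discretizations}\label{sec:disc}

\subsection{Preliminaries and notation}
Let $\Omega$ be a polyhedron, and let $\mathcal T_h$ be a shape-regular simplicial mesh compatible with the boundary conditions. Let $\mu,\lambda,\alpha,c$ be constant on each element $T$, with no relation between neighbours. The tensor $K$ remains arbitrary. For brevity we assume that $\Gamma_{u,N}\ne\emptyset$ or $c\not\equiv0$, and we take $e=0$.

As in \cite{HK,CKS}, for $l\ge1$ we use
\[
\bU_h=BDM_l,\qquad\bV_h=RT_{l-1},\qquad P_h=P^{\rm disc}_{l-1}.
\]
Normal components vanish on $\Gamma_{u,D}$ in $\bU_h$ and on $\Gamma_{p,N}$ in $\bV_h$. Let $Q_h$ be the $L^2$ projection onto $P_h$. The canonical interpolants $I_h$ onto $\bU_h$ and $J_h$ onto $\bV_h$ satisfy $\div I_h=Q_h\div$ and $\div J_h=Q_h\div$, together with the usual elementwise error bounds \cite{BBF}.

Let $\mathcal F_h$ consist of the interior faces and the faces on $\Gamma_{u,D}$. On an interior face $F$, the symbols $[\cdot]$ and $\{\cdot\}$ denote the jump and the arithmetic mean, and $\mu_F$ is the harmonic mean of the two values of $\mu$. On a boundary face all three are one-sided values. In either case,
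\begin{equation}\label{harm}
\min_{T\supset F}\mu_T\le\mu_F\le2\min_{T\supset F}\mu_T .
\end{equation}

\subsection{DG discretization}
We weight the interior penalty terms as in \cite{ESZ}. With $\ep$ taken elementwise, let
\begin{align*}
a_h(\bu,\bw)&=a(\bu,\bw)-\sum_{F\in\mathcal F_h}2\mu_F\int_F\Big(\{\ep(\bu)\}\bn\cdot[\bw]+\{\ep(\bw)\}\bn\cdot[\bu]-\frac\eta{h_F}[\bu]\cdot[\bw]\Big),\\
\|\bw\|_h^2&=a(\bw,\bw)+\sum_{F\in\mathcal F_h}2\mu_Fh_F^{-1}\|[\bw]\|_F^2 .
\end{align*}
By \eqref{harm} and the inverse trace inequality, there is $\eta_0$, depending only on $l$ and the shape regularity, such that for $\eta\ge\eta_0$
\begin{equation}\label{coer}
\tfrac12\|\bw\|_h^2\le a_h(\bw,\bw)\le C\|\bw\|_h^2\qquad\text{for all }\bw\in\bU_h .
\end{equation}
We fix such an $\eta$. Let $\A_h$, $|\cdot|_{a_h}$ and the discrete norms \eqref{norms} be obtained by replacing $a,\bU,\bV,P$ with $a_h,\bU_h,\bV_h,P_h$. The discrete problem is \eqref{weak} with $\A_h$ on $\bU_h\times\bV_h\times P_h$. Its solution conserves mass pointwise:
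\[
\alpha\div\bu_h+\div\bv_h+cp_h=Q_hg .
\]

\begin{theorem}\label{thm:disc}
Choose $|\cdot|_*$ and $t$ in one of the following ways.
\begin{itemize}
\item[(a)] For $Z\subset P_h$ and $0<\beta\le\beta_Z$, let $|\pi|_*^2=3(\|\pi-\Pi_Z\pi\|_m^2+|\Pi_Z\pi|_{a_h}^2)$ and $t=C_1/\beta$.
\item[(b)] If $\mathcal T_h$ resolves a generic partition as in Section~\ref{sec:closed}, let $|\cdot|_*=C_2|\cdot|_M$ and $t=C_2^2$.
\end{itemize}
Here $C_1$ is a sufficiently large constant depending only on $l$, $\eta$ and the shape regularity. The constant $C_2$ depends in addition on the partition and on $\Gamma_{u,D}$. Then the continuity constant of $\A_h$ is at most $2$ and its inf-sup constant is at least $2/(15t)$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:abs} applies verbatim to the discrete spaces. It therefore suffices to verify \eqref{equiv} on $P_h=\alpha P_h$ with $|\cdot|_{a_h}$ in place of $|\cdot|_a$.

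The operator $I_h$ acts elementwise and reproduces rigid motions. Lemma~\ref{lem:class}(b) on $T$ and scaling thus give, for $\bw\in\bU$,
\[
\|\ep(I_h\bw)\|_T+h_T^{-1/2}\|\bw-I_h\bw\|_{\partial T}\le C\|\ep(\bw)\|_T .
\]
Now use $[I_h\bw]=[I_h\bw-\bw]$, the bound \eqref{harm}, and $\div I_h\bw=Q_h\div\bw$. These yield $\|I_h\bw\|_h^2\le Ca(\bw,\bw)$, and hence
\begin{equation}\label{fortin}
|\pi|_a\le C|\pi|_{a_h}\qquad\text{for all }\pi\in P_h .
\end{equation}

\underline{Case (a).} By \eqref{coer}, $|\pi|_{a_h}\le\sqrt2\|\pi\|_m$. The triangle and Cauchy--Schwarz inequalities then give $|\pi|_{a_h}\le|\pi|_*$. By \eqref{fortin}, $\|\pi-\Pi_Z\pi\|_m\le C\beta^{-1}|\pi|_{a_h}$. It follows that $|\Pi_Z\pi|_{a_h}\le C\beta^{-1}|\pi|_{a_h}$ as well, which proves \eqref{equiv}.

\underline{Case (b).} Theorem~\ref{thm:closed} and \eqref{fortin} give $|\pi|_M\le C|\pi|_{a_h}$. For the converse, let $\bw\in\bU_h$. Nodal averaging within a cell \cite{KP} produces $\tilde\bw\in H^1(\Omega_j)^d$ with
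\[
\sum_{T\subset\overline\Omega_j}\big(\|\nabla(\bw-\tilde\bw)\|_T^2+h_T^{-1}\|\bw-\tilde\bw\|_{\partial T}^2\big)
\le C\sum_{F\text{ interior to }\Omega_j}h_F^{-1}\|[\bw]\|_F^2 .
\]
Applying Lemma~\ref{lem:class}(b) to $\tilde\bw$ gives a rigid motion $\brho_j$ with
\[
\|\bw-\brho_j\|_{\partial\Omega_j}^2\le C\Big(\|\ep(\bw)\|_{\Omega_j}^2+\sum_{F\text{ interior to }\Omega_j}h_F^{-1}\|[\bw]\|_F^2\Big).
\]
We now repeat Step~1 of the proof of Theorem~\ref{thm:closed}. The normal component of $\bw$ is single-valued and vanishes on $\Gamma_{u,D}$, so the flux identity for a pocket is unchanged. The comparison of traces produces additional jump terms. They occur only on faces all of whose neighbouring elements are stiff, and there $\mu_F\ge s$ by \eqref{harm}. Thus
\[
\|E_s\div\bw\|^2\le C\Big(\|\ep(\bw)\|^2_{\{\mu\ge s\}}+\sum_{\mu_F\ge s}h_F^{-1}\|[\bw]\|_F^2\Big).
\]
Integration in $s$ gives $M(\div\bw)\le C\|\bw\|_h^2$. By \eqref{coer}, this implies $|\pi|_{a_h}\le C|\pi|_M$.
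\end{proof}

The discrete block-diagonal preconditioner therefore has condition number at most $15t$, for all coefficients and all mesh sizes.

\section{Error estimates}\label{sec:err}

Let $1\le\nu\le l$, $\bm f\in L^2(\Omega)^d$ and $g\in L^2(\Omega)$. Assume that the solution of \eqref{weak} satisfies $\bu\in H^{\nu+1}(T)^d$ and $\bv\in H^\nu(T)^d$ on each element, and set
\[
\mathcal R_h^2=\sum_{T\in\mathcal T_h}h_T^{2\nu}\big(\mu_T|\bu|_{H^{\nu+1}(T)}^2+\|R^{-1}\|_{L^\infty(T)}|\bv|_{H^\nu(T)}^2\big).
\]

\begin{theorem}
With $|\cdot|_*$ and $t$ as in Theorem~\ref{thm:disc},
\[
\|I_h\bu-\bu_h\|_h+\|R^{-1/2}(\bv-\bv_h)\|+t^{-1}|\alpha(Q_hp-p_h)|_*\le C\mathcal R_h,
\]
where $C$ depends only on $l$, $\eta$ and the shape regularity.
\end{theorem}

\begin{proof}
We first check consistency. Darcy's law gives $p\in H^1(\Omega)$, so the total stress is piecewise $H^1$ and has single-valued tractions. The jumps of $\bw_h\in\bU_h$ on $\mathcal F_h$ are tangential. The tangential traction equals the tangential part of $2\mu\ep(\bu)\bn$ from either side. It therefore also equals that of $2\mu_F\{\ep(\bu)\}\bn$, which is a convex combination of the two one-sided values. Elementwise integration by parts now shows that the exact solution satisfies the discrete equations.

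Let $x_I=(I_h\bu,J_h\bv,Q_hp)$. The interpolants commute with the divergence, and $\lambda,\alpha,c$ are elementwise constant. Hence, for $y_h=(\bw_h,\bz_h,q_h)$,
\[
\A_h(x_I-x_h,y_h)=a_h(I_h\bu-\bu,\bw_h)+r(J_h\bv-\bv,\bz_h),
\]
and the term containing $\lambda$ on the right vanishes. By \eqref{harm}, \eqref{coer}, the trace inequality and the elementwise interpolation bounds, the right-hand side is at most $C\mathcal R_ht^{-1/2}\|y_h\|_X$. Theorem~\ref{thm:disc} gives $\|x_I-x_h\|_X\le Ct^{1/2}\mathcal R_h$. Divide by $t^{1/2}$ and use $\|R^{-1/2}(\bv-J_h\bv)\|\le C\mathcal R_h$.
\end{proof}

\begin{remark}
Neither $\lambda$ nor the pressure appears in $\mathcal R_h$, so the method is locking-free. Taking for $Z$ the elementwise constants, we see that the estimate holds with $t\le C$ for arbitrary elementwise values of $\mu$.
\end{remark}

\section{Conclusions}\label{sec:con}

The parameter-robust stability theorem of Hong and Kraus extends to heterogeneous media, but only after a nonlocal correction of the pressure norm. For every rank of this correction we have found the optimal condition number up to an absolute factor. One coarse function per subdomain removes all dependence on the coefficients, and on generic partitions the pockets of the shear modulus give a robust norm explicitly. Both constructions remain valid for a conservative discretization. We have not determined the best absolute constant in Corollary~\ref{cor:opt}, nor a closed formula for non-generic partitions. The contrast-robust approximate inversion of the individual diagonal blocks is a separate question.

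\end{document}
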